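\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\A{\mathcal{A}}
\def\T{\mathrm{Tr}}
\def\F{\mathbb{F}}

\title{On the linearity and classification of KM-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A KM-arc of type $t$ in $\PG(2,q)$, $q=2^h$, is a set of $q+t$ points that meets each line in $0$, $2$ or $t$ points. Vandendriessche conjectured that its points on a $t$-secant, together with the nucleus, always form an $\F_2$-linear set. We prove this for type $q/2^k$, for every $k$, provided that all prime divisors of $h$ exceed an explicit bound depending only on $k$. No symmetry is assumed. Instead, we show for all $h$ that the elations stabilising such an arc have bounded index among the elations centred at its nucleus. It follows that, for fixed $k$ and large $h$, existence depends only on whether $h$ is a multiple of one of finitely many integers. We also prove that a KM-arc comes from the G\'acs--Weiner construction as soon as its $t$-secants lie in a proper subline.

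Finally, we classify the KM-arcs of type $q/4$ for all $q$. They correspond to the sets of five points of $\PG(1,q)$, and all belong to the family of De Boeck and Van de Voorde.
\end{abstract}

\section{Introduction}

\subsection{KM-arcs}

The smallest non-empty point sets of the Desarguesian plane $\PG(2,q)$, $q$ even, that meet all lines in an even number of points are the hyperovals. In \cite{km}, Korchm\'aros and Mazzocca studied the sets that arise when one further intersection number is allowed.

\begin{definition}
A set of $q+t$ points of $\PG(2,q)$ is a \emph{KM-arc of type $t$} if each line contains $0$, $2$ or $t$ of its points. The lines containing $t$ of them are its \emph{$t$-secants}.
\end{definition}

\begin{theorem}[{\cite[Proposition 2.1]{km}, \cite[Theorem 2.5]{gw}}]\label{basic}
Let $\A$ be a KM-arc of type $t$ in $\PG(2,q)$ with $2<t<q$. Then $q$ is even, $t$ divides $q$, and $\A$ has exactly $q/t+1$ $t$-secants, which pass through one point.
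\end{theorem}

This point is the \emph{nucleus} of $\A$. It does not belong to $\A$, because each point of $\A$ is on exactly one $t$-secant.

Three questions have guided the subject. \emph{Which types occur in a given plane? What are the arcs of a given type? Do the points of the arc on a $t$-secant, together with the nucleus, always form an $\F_2$-linear set?} A positive answer to the last one was conjectured by Vandendriessche (see \cite{dbv,elation}). G\'acs and Weiner \cite{gw} proved the weaker statement that these points form a Vandermonde set, that is, their power sums of degree $1,\dots,t-2$ vanish. This settles the case $t=4$, but already $\F_{64}$ contains Vandermonde sets of size $8$ that are not linear \cite{elation}.

Write $q=2^h$. KM-arcs of type $q/2^k$ are known to exist if $k$ or $k+1$ divides $h$ \cite{km,gw}, if $k\leq3$ \cite{vdd,dbv,elation}, if $k=4$ and $h$ is a multiple of $6$ or $7$ \cite{elation}, and if $q\leq64$ \cite{vdd2}. Table \ref{overview} lists what is known about the other two questions. Apart from type $q/2$ and the small planes, the earlier classification results assume a large collineation group or a special geometric property.

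\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$t$ & Condition & Result & Reference\\\hline\hline
any & $q\leq32$ & classified, linear & \cite{vdd2}\\\hline
any & elation arc & linear & \cite{elation}\\\hline
$q/2$ & none & classified, linear & \cite{vdd,dbv}\\\hline
$q/4$ & translation or elation arc & classified & \cite{dbv,elation}\\\hline\hline
$q/4$ & none & classified, linear & Section \ref{sec:four}\\\hline
$q/2^k$ & no small prime divides $h$ & linear & Section \ref{sec:linear}\\\hline
any & $t$-secants in a proper subline & lifted from a subplane & Section \ref{sec:lift}
\end{tabular}
\caption{Results on the structure of KM-arcs}
\label{overview}
\end{table}

In this article we treat arbitrary KM-arcs. Section \ref{sec:lift} contains a converse to the construction of G\'acs and Weiner. In Section \ref{sec:elations} we show that an arc of type $q/r$ is stabilised by more than $q^2/2^{4r^4}$ elations, and we deduce a finiteness theorem for the existence problem. In Section \ref{sec:linear} we give a strong necessary condition for a counterexample to Vandendriessche's conjecture, valid for all $q$ and $t$. We then prove our main result, Theorem \ref{main}: the conjecture holds for type $q/r$ whenever all prime divisors of $h$ exceed $2^{8r^5}$. In Section \ref{sec:four} we determine all KM-arcs of type $q/4$ and their stabilisers.

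We do not prove the conjecture for all $q$ and $t$. Nor do we decide, for any $k\geq4$, whether arcs of type $q/2^k$ exist for all large $q$.

\subsection{KM-systems and characters}

From now on $q=2^h$, $r=2^k$ with $1\leq k\leq h$, and $t=q/r$. We write points as $(x,v)$ with $x\in\F_q$ and $v\in\F_q^2$, and we put $N=(1,0,0)$. The lines not through $N$ are the sets $\{(\ell\cdot v,v)\mid v\neq0\}$ with $\ell\in\F_q^2$, where the dot denotes the standard inner product.

\begin{definition}
A \emph{KM-system of order $r$} over $\F_q$ consists of pairwise linearly independent vectors $v_0,\dots,v_r\in\F_q^2$ and sets $S_0,\dots,S_r\subseteq\F_q$ of size $t$, whose characteristic functions $f_a$ satisfy
\begin{equation}\label{km}
\sum_{a=0}^r f_a(\ell\cdot v_a)\in\{0,2\}\qquad\text{for all }\ell\in\F_q^2.
\end{equation}
Its \emph{pencil} is the set of the points $\langle v_a\rangle$ of $\PG(1,q)$. The system is \emph{linear} if each $S_a$ is a coset of an additive subgroup of $\F_q$.
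\end{definition}

We identify a system with the point set $\{(x,v_a)\mid x\in S_a,\ 0\leq a\leq r\}$, so $v_a$ and $S_a$ may be multiplied by a common scalar. For $t>2$, Theorem \ref{basic} shows that these sets are the KM-arcs of type $t$ with nucleus $N$. For $t=2$ they are the hyperovals not containing $N$, and for $t=1$ the ovals with nucleus $N$. If $S_a=x_0+Y$ with $Y$ a subgroup, then $N$ and the points $(x,v_a)$, $x\in S_a$, form the $\F_2$-linear set defined by $\langle(x_0,v_a)\rangle_{\F_2}+(Y\times\{0\})$. So a linear system satisfies Vandendriessche's conjecture.

We will often use that $\ell\mapsto(\ell\cdot v_a,\ell\cdot v_b)$ is a permutation of $\F_q^2$ if $a\neq b$. In particular, if $\ell$ runs through the $q$ solutions of $\ell\cdot v_a=x$, then $\ell\cdot v_b$ runs through $\F_q$.

The projectivities that fix all lines through $N$ are the maps $(x,v)\mapsto(\lambda x+z\cdot v,v)$ with $\lambda\in\F_q^*$ and $z\in\F_q^2$. Such a map replaces $S_a$ by $\lambda S_a+z\cdot v_a$. For $\lambda=1$ we obtain the $q^2$ elations with centre $N$, which we identify with the vectors $z$.

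Let $\T$ be the absolute trace of $\F_q$, let $\chi(x)=(-1)^{\T(x)}$, and put
\[
\varphi_a(\xi)=\frac1t\sum_{x\in S_a}\chi(\xi x),\qquad\xi\in\F_q.
\]
Then $\varphi_a(0)=1$, and the orthogonality relations give
\begin{equation}\label{fourier}
f_a(x)=\frac1r\sum_\xi\varphi_a(\xi)\chi(\xi x),\qquad
|S_a\cap(S_a+y)|=\frac tr\sum_\xi\varphi_a(\xi)^2\chi(\xi y).
\end{equation}
In particular $\sum_\xi\varphi_a(\xi)^2=r$. Let $T_a$ be the $\F_2$-span of $\{\xi\mid\varphi_a(\xi)\neq0\}$, and put
\[
U_a=T_av_a\subseteq\F_q^2,\qquad U=U_0+\dots+U_r.
\]
Orthogonal complements in $\F_q$ and in $\F_q^2$ are taken with respect to $\T(xy)$ and $\T(z\cdot u)$. By \eqref{fourier}, $S_a+y=S_a$ if and only if $y\in T_a^\perp$. Hence the elations with centre $N$ that stabilise the system form the group $U^\perp$. All dimensions below are over $\F_2$, unless stated otherwise.

\section{The arcs of G\'acs and Weiner characterised}\label{sec:lift}

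In our notation, the three constructions of \cite[Construction 3.4]{gw} read as follows.

\begin{construction}\label{lift}
Let $(v_a,S'_a)_a$ be a KM-system of order $r$ over a subfield $\F_s$ of $\F_q$, and let $L:\F_q\to\F_s$ be a non-zero $\F_s$-linear map. Applying $L$ to coordinates, we have $L(\ell\cdot v_a)=L(\ell)\cdot v_a$. So $(v_a,L^{-1}(S'_a))_a$ is a KM-system of order $r$ over $\F_q$. We call it a \emph{lift} of the given system.
\end{construction}

The case $s=r$ is the construction of Korchm\'aros and Mazzocca \cite{km}. The pencil of a lift lies in a subline $\PG(1,s)$, and we show that this property characterises lifts. The divisibility argument in the proof is of the kind used by Csajb\'ok and Weiner \cite{cw} for generalised KM-arcs.

\begin{theorem}\label{descent}
A KM-system over $\F_q$ whose pencil is contained in a subline $\PG(1,s)$ is $\PGL$-equivalent to a lift of a KM-system over $\F_s$.
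\end{theorem}
\begin{proof}
We may assume that all $v_a$ lie in $\F_s^2$. As $f_0$ is not constant, there is a $\xi\neq0$ with $\varphi_0(\xi)\neq0$. Let $L(x)=\T_{q/s}(\xi x)$, where $\T_{q/s}$ is the relative trace. Let $Y=\ker L$ and
\[
m_a(x)=|S_a\cap(x+Y)|/|Y|.
\]
The function $\chi(\xi x)$ is constant on the cosets of $Y$. So $m_0$ is not constant, since otherwise $\varphi_0(\xi)=0$.

As $Y$ is an $\F_s$-subspace, $z\mapsto(z\cdot v_a,z\cdot v_b)$ is a permutation of $Y^2$ for $a\neq b$. Suppose that $m_a(\ell\cdot v_a)>0$, and choose $x\in S_a\cap(\ell\cdot v_a+Y)$. Each of the $|Y|$ vectors $\ell'\in\ell+Y^2$ with $\ell'\cdot v_a=x$ satisfies $\sum_{b\neq a}f_b(\ell'\cdot v_b)=1$. Taking the average, we find
\begin{equation}\label{average}
\sum_{b\neq a}m_b(\ell\cdot v_b)=1.
\end{equation}
So, for a given $\ell$, all non-zero numbers $m_a(\ell\cdot v_a)$ are equal. Since $\ell\cdot v_a$ and $\ell\cdot v_b$ can be prescribed freely, the functions $m_0,\dots,m_r$ have one common non-zero value. By \eqref{average} this value is $1/n$ for an integer $n$. Moreover $n$ divides $|Y|$, so $n$ is a power of $2$.

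The sets $B_a=S_a+Y$ have size $nt$. By \eqref{average}, for each $\ell$ the number of indices $a$ with $\ell\cdot v_a\in B_a$ is $0$ or $n+1$. As $m_0$ is not constant, there is an $x\notin B_0$. Summing over the $q$ vectors $\ell$ with $\ell\cdot v_0=x$, we see that $n+1$ divides $r\cdot nt=nq$. Hence $n+1$ is also a power of $2$, and $n=1$.

This means that $S_a=L^{-1}(S'_a)$ for sets $S'_a\subseteq\F_s$ of size $s/r$. Every vector of $\F_s^2$ is of the form $L(\ell)$, so these sets satisfy \eqref{km} over $\F_s$.
\end{proof}

\begin{corollary}
A KM-arc of type $t$ is equivalent to one of the arcs of Korchm\'aros and Mazzocca if and only if its pencil is a subline $\PG(1,q/t)$.
\end{corollary}

\section{The elation group of a KM-arc}\label{sec:elations}

\subsection{A bound on its index}

Sets whose Fourier coefficients have a small sum are built from few cosets, by a theorem of Green and Sanders \cite{gs}. We show that the sets $S_a$ are of this kind. Condition \eqref{km} then gives a direct route to the conclusion, with a polynomial bound.

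\begin{lemma}\label{norm}
In a KM-system of order $r$, we have $\sum_{\xi\neq0}|\varphi_a(\xi)|\leq(r-1)^2$ for all $a$.
\end{lemma}
\begin{proof}
Fix $x\in\F_q$, and take averages over the $q$ vectors $\ell$ with $\ell\cdot v_a=x$. The function $g(\ell)=\sum_{b\neq a}f_b(\ell\cdot v_b)$ has average $1$. If $x\in S_a$, then $g=1$. Otherwise $g\in\{0,2\}$, so that $g(g-1)=g$. In both cases $g(g-1)$ has average $1-f_a(x)$.

On the other hand, $g(g-1)$ is the sum of $f_b(\ell\cdot v_b)f_c(\ell\cdot v_c)$ over the $r(r-1)$ ordered pairs $(b,c)$ of distinct indices different from $a$. Write $v_a=\beta_{bc}v_b+\gamma_{bc}v_c$; both coefficients are non-zero. The term $(b,c)$ has average
\[
\frac1q\bigl|\{(y,y')\in S_b\times S_c\mid\beta_{bc}y+\gamma_{bc}y'=x\}\bigr|
=\frac1{r^2}\sum_\xi\varphi_b(\beta_{bc}\xi)\varphi_c(\gamma_{bc}\xi)\chi(\xi x).
\]
Comparing with \eqref{fourier}, we obtain for $\xi\neq0$ that
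\[
\varphi_a(\xi)=-\frac1r\sum_{(b,c)}\varphi_b(\beta_{bc}\xi)\varphi_c(\gamma_{bc}\xi).
\]
By the Cauchy--Schwarz inequality, $\sum_{\xi\neq0}|\varphi_b(\beta_{bc}\xi)\varphi_c(\gamma_{bc}\xi)|\leq r-1$ for each pair, and the bound follows.
\end{proof}

\begin{theorem}\label{elations}
Every KM-system of order $r$ satisfies $\dim U<4r^4$. In particular, a KM-arc of type $q/r$ is stabilised by more than $q^2/2^{4r^4}$ elations centred at its nucleus.
\end{theorem}
\begin{proof}
Let $\Gamma_a$ be the set of all $\xi\neq0$ with $|\varphi_a(\xi)|\geq1/(4r)$. By Lemma \ref{norm},
\[
|\Gamma_a|\leq4r(r-1)^2\qquad\text{and}\qquad\sum_{\xi\notin\Gamma_a\cup\{0\}}\varphi_a(\xi)^2\leq\frac{(r-1)^2}{4r}<\frac r4.
\]
The $\F_2$-span $U'$ of the sets $\Gamma_av_a$ has dimension at most $4r(r-1)^2(r+1)<4r^4$. It suffices to show that each $z\in U'^\perp$ stabilises the system, for then $U\subseteq U'$.

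Put $y_a=z\cdot v_a$, so that $\chi(\xi y_a)=1$ for $\xi\in\Gamma_a$. By \eqref{fourier},
\[
|S_a\cap(S_a+y_a)|>\frac tr\Bigl(r-2\cdot\frac r4\Bigr)=\frac t2.
\]
So the symmetric difference $D_a$ of $S_a$ and $S_a+y_a$ has fewer than $t$ elements. Applying \eqref{km} to $\ell$ and to $\ell+z$, we see that the number of indices $a$ with $\ell\cdot v_a\in D_a$ is even for every $\ell$. Suppose that $x\in D_a$ for some $a$. Then each of the $q$ vectors $\ell$ with $\ell\cdot v_a=x$ has $\ell\cdot v_b\in D_b$ for some $b\neq a$. This gives $q\leq\sum_{b\neq a}|D_b|<rt=q$, a contradiction. Hence all $D_a$ are empty.
\end{proof}

\subsection{The existence problem for fixed \texorpdfstring{$q/t$}{q/t}}

By Theorem \ref{elations}, the KM-arcs of type $q/r$, for all $q$ together, fall into finitely many algebraic families. We make this precise in the next proof.

\begin{theorem}\label{spectrum}
For every $k\geq1$ there is a finite set $M_k$ of positive integers with the following property. For all sufficiently large $h$, the plane $\PG(2,2^h)$ contains a KM-arc of type $2^{h-k}$ if and only if $h$ is a multiple of an element of $M_k$.
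\end{theorem}
\begin{proof}
A \emph{pattern} consists of a space $E=\F_2^n$ with $n<4r^4$, subspaces $E_0,\dots,E_r$, and subsets $\Sigma_a$ of the dual spaces $E_a^*$ with $|\Sigma_a|=|E_a|/r$. We require that, for each $\theta\in E^*$, the number of indices $a$ with $\theta|_{E_a}\in\Sigma_a$ is $0$ or $2$. There are finitely many patterns. A \emph{realisation} over $\F_q$ is an additive map $\rho:E\to\F_q^2$ such that, for non-zero $e\in E_a$ and $e'\in E_b$, the determinant of $\rho(e)$ and $\rho(e')$ vanishes if and only if $a=b$.

Given a realisation, we can write $\rho(e)=\tau_a(e)v_a$ for $e\in E_a$, with pairwise independent vectors $v_a$ and injective additive maps $\tau_a:E_a\to\F_q$. Let $S_a$ consist of all $x$ for which the functional $e\mapsto\T(x\tau_a(e))$ lies in $\Sigma_a$. Each element of $E_a^*$ arises from the same number of elements $x$, so $|S_a|=q/r$. Taking $\theta(e)=\T(\ell\cdot\rho(e))$ gives \eqref{km}. So we obtain a KM-system.

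Conversely, in a KM-system the value $f_a(x)$ depends only on the functional $\xi\mapsto\T(\xi x)$ on $T_a$, and every element of $U^*$ has the form $u\mapsto\T(\ell\cdot u)$. By Theorem \ref{elations}, the system therefore arises from a pattern with $E\cong U$ and $E_a\cong U_a$.

The realisations of a pattern are the $\F_q$-points of a locally closed subvariety of affine $2n$-space, defined over $\F_2$ and independent of $q$. Partition these finitely many varieties into finitely many smooth pieces that are irreducible over $\F_2$. The geometric components of a piece are disjoint, and the Frobenius map permutes them cyclically. If there are $m$ components, then the piece has no point over $\F_{2^h}$ unless $m$ divides $h$. By the Lang--Weil estimate \cite{lw}, it has such a point for all large multiples $h$ of $m$. We let $M_k$ be the set of the numbers $m$ that occur.
\end{proof}

Distinguishing between $1\in M_k$ and $1\notin M_k$, we get the following.

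\begin{corollary}
Fix $k$. Either KM-arcs of type $2^{h-k}$ exist in $\PG(2,2^h)$ for all large $h$, or there is a constant $c_k$ such that they exist only if $h$ has a prime divisor at most $c_k$. In particular, existence for infinitely many primes $h$ implies existence for all large $h$.
\end{corollary}

\section{Linear KM-arcs}\label{sec:linear}

Throughout this section $t\geq2$. The pencil then misses a point of $\PG(1,q)$, so we may take $v_a=(1,p_a)$ with distinct $p_a\in\F_q$. Put $\pi_a(n)=\sum_{x\in S_a}x^n$, with $0^0=1$. We write $m\preceq j$ if every binary digit of $m$ is at most the corresponding digit of $j$. Power sum identities like the next one are a standard tool for hyperovals and KM-arcs, see \cite{gw,ah}.

\begin{lemma}\label{relations}
Viewed as a function to $\F_2$, we have $f_a(x)=\sum_{j=0}^{q-1}\pi_a(q-1-j)x^j$. Moreover,
\begin{equation}\label{rel}
\sum_{a=0}^r\pi_a(q-1-j)\,p_a^m=0\qquad\text{whenever }m\preceq j\leq q-1.
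\end{equation}
\end{lemma}
\begin{proof}
The first formula follows by expanding $f_a(x)=\sum_{y\in S_a}(1+(x+y)^{q-1})$, since $t$ is even and all $\binom{q-1}{j}$ are odd. By \eqref{km}, the polynomial $\sum_af_a(X+p_aY)$ vanishes on $\F_q^2$. Its degree is less than $q$, so it is zero. By Lucas' theorem, its coefficient of $X^{j-m}Y^m$ is the left hand side of \eqref{rel}.
\end{proof}

\subsection{A necessary condition for non-linearity}

We first show that a counterexample to the conjecture needs a very special pencil. On more than half of its points, two different field automorphisms must agree with rational functions of small degree.

\begin{theorem}\label{criterion}
Suppose that a KM-system of order $r$, with $t=2^i$, is not linear. Then there are integers $0<l<l'<i$, a set $B\subseteq\{0,\dots,r\}$ and non-constant rational functions $g,\tilde g$ over $\F_q$ such that
\[
\deg g+\deg\tilde g+(r+1-|B|)\leq r/2,
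\]
and such that $g(p_a)^{2t}=p_a^{2^l}$ and $\tilde g(p_a)^{2t}=p_a^{2^{l'}}$ for all $a\in B$.
\end{theorem}
\begin{proof}
We start by recovering the Vandermonde property of \cite{gw}. If $n<t-1$, then the binary expansion of $q-1-n$ contains $t,2t,\dots,q/2$ and a further power $2^\nu<t$. By \eqref{rel}, the vectors $(\pi_a(n))_a$ and $(\pi_a(n)p_a^{2^\nu})_a$ are orthogonal to $(p_a^{tm})_a$ for $0\leq m<r$. The solutions of these $r$ equations are the multiples of one vector without zero entries. As the $p_a$ are distinct, $\pi_a(n)=0$ for all $a$.

Let $P_a(X)=\prod_{x\in S_a}(X+x)$. From $P_a'/P_a=\sum_{n\geq0}\pi_a(n)X^{-n-1}$ we see that $P_a'$ is a constant $c_a$. It is non-zero because $P_a$ has no repeated roots. If all exponents occurring in the $P_a$ were $0$ or powers of $2$, then the system would be linear. So let $e$ be the largest other exponent that occurs in some $P_a$, and let $\alpha_a$ be the coefficient of $X^e$ in $P_a$. Then $e$ is even and $e<t$, so the binary expansion of $e$ contains powers $2^l$ and $2^{l'}$ with $0<l<l'<i$.

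Write $P_a=X^t(1+R_a)$, so that $P_a'/P_a=c_aX^{-t}(1+R_a+R_a^2+\cdots)$. A contribution of $R_a^2,R_a^3,\dots$ to the coefficient of $X^{e-t}$ could only involve terms of $R_a$ of degree greater than $e-t$. By the choice of $e$ these terms have degree at most $-t/2$. A product of two or more of them has degree at most $-t$, so there is no such contribution. Hence
\[
y_a:=\pi_a(2t-1-e)=c_a\alpha_a,
\]
and the set $B=\{a\mid y_a\neq0\}$ is not empty.

Apply \eqref{rel} with $j=q-2t+e$ and take $2t$-th roots. For $\delta,\delta'\in\{0,1\}$ we obtain
\[
\sum_a\bigl(y_ap_a^{\delta2^l+\delta'2^{l'}}\bigr)^{1/(2t)}p_a^m=0,\qquad0\leq m<r/2.
\]
Let $D=\prod_a(X+p_a)$. By Lagrange interpolation, there are polynomials $Q_{\delta\delta'}$ of degree at most $r/2$ with
\[
\bigl(y_ap_a^{\delta2^l+\delta'2^{l'}}\bigr)^{1/(2t)}=Q_{\delta\delta'}(p_a)/D'(p_a)\qquad\text{for all }a.
\]
The polynomial $Q_{00}Q_{11}+Q_{01}Q_{10}$ has degree at most $r$ and has $r+1$ roots, so it is zero. Write $g=Q_{10}/Q_{00}=g_1/g_0$ and $\tilde g=Q_{01}/Q_{00}=\tilde g_1/\tilde g_0$ in lowest terms. Then $Q_{\delta\delta'}=wg_\delta\tilde g_{\delta'}$ for a rational function $w\neq0$. The four products $g_\delta\tilde g_{\delta'}$ have no common factor, so $w$ is a polynomial, and $\deg w+\deg g+\deg\tilde g\leq r/2$.

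If $a\notin B$, then all four $Q_{\delta\delta'}$ vanish at $p_a$, and hence so does $w$. Thus $r+1-|B|\leq\deg w$. If $a\in B$, then $g$ and $\tilde g$ take the stated values at $p_a$. Since $|B|\geq r/2+1\geq2$, they are not constant.
\end{proof}

\begin{corollary}\label{linearfour}
Every KM-system of order $4$ is linear.
\end{corollary}
\begin{proof}
A lift of a linear system is linear. By Theorem \ref{descent} we may therefore assume that the pencil lies in no proper subline. For $q=4$ there is nothing to prove. Let $q\geq8$, and suppose that the system is not linear. In Theorem \ref{criterion} we must then have $\deg g=1$ and $|B|=5$. So a projectivity maps each $p_a$ to $p_a^\sigma$, where $\sigma$ is the automorphism $x\mapsto x^{2^l/(2t)}$. As $0<i+1-l<h$, this automorphism is not trivial. All cross-ratios of the pencil are fixed by $\sigma$, so the pencil lies in a proper subline, a contradiction.
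\end{proof}

\subsection{Fields without small subfields}

For general $r$ we bound the algebraic degree of the functions $f_a$. As in the work of Gowers and Wolf \cite{gowers} on systems of linear forms, this comes down to the linear independence of tensor powers of the forms. Here the tensor factors are twisted by arbitrary field automorphisms, and independence is evident only for consecutive powers of the Frobenius map. The following lemma allows us to pass from this one choice to the automorphisms that actually occur.

Let $G$ be the automorphism group of $\F_q$. For an $\F_2$-subspace $V$ of $\F_q$, let $\mathcal F_d(V)$ be the $\F_q$-span of the functions
\[
G^d\to\F_q:\ (\sigma_1,\dots,\sigma_d)\mapsto x_1^{\sigma_1}\cdots x_d^{\sigma_d},\qquad x_1,\dots,x_d\in V.
\]

\begin{lemma}\label{domain}
Let $V,W\subseteq\F_q$ be $\F_2$-subspaces with $\dim V\leq m$ and $\dim W\leq n$. Suppose that all prime divisors of $h$ exceed $\binom{m+n}{m}$. If $\Phi\in\mathcal F_d(V)$ and $\Psi\in\mathcal F_d(W)$ are non-zero, then $\Phi\Psi\neq0$.
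\end{lemma}
\begin{proof}
All tensor products are over $\F_2$. First let $d=1$. Sending $x\otimes c$ to the function $\sigma\mapsto x^\sigma c$ defines an isomorphism from the ring $\F_q\otimes\F_q$ to the ring of functions $G\to\F_q$. It identifies $\mathcal F_1(V)$ with $V\otimes\F_q$. Let $\Lambda_0$ be the kernel of the multiplication map $V\otimes W\to\F_q$. For any field $K\supseteq\F_2$, a pair of non-zero elements of $V\otimes K$ and $W\otimes K$ with product zero in $\F_q\otimes K$ gives a tensor of rank one in $\Lambda_0\otimes K$, and conversely.

Suppose that $\Phi\Psi=0$. Then the projective space $\mathbb P(\Lambda_0)$ meets the Segre variety $\mathcal S$ of rank one tensors over $\overline{\F}_2$. Let $\Lambda\subseteq\Lambda_0$ be a minimal $\F_2$-subspace with this property. The intersection $\mathbb P(\Lambda)\cap\mathcal S$ is finite, since otherwise it would meet every hyperplane of $\mathbb P(\Lambda)$. By the B\'ezout inequality \cite[Section 8.4]{fulton}, its number of points is at most
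\[
\deg\mathcal S=\binom{\dim V+\dim W-2}{\dim V-1}\leq\binom{m+n}{m}.
\]
The Frobenius map permutes these points, so one of them is defined over a field $\F_{2^\nu}$ with $\nu\leq\binom{m+n}{m}$. Hence $\F_q\otimes\F_{2^\nu}$ has zero divisors. But $\gcd(\nu,h)=1$, so this ring is a field, a contradiction.

Now let $d>1$. Choose $\sigma',\sigma''\in G^{d-1}$ such that $\Phi(\,\cdot\,,\sigma')\in\mathcal F_1(V)$ and $\Psi(\,\cdot\,,\sigma'')\in\mathcal F_1(W)$ are non-zero. By the case $d=1$, both are non-zero at some $\sigma_1\in G$. Then $\Phi(\sigma_1,\,\cdot\,)\in\mathcal F_{d-1}(V)$ and $\Psi(\sigma_1,\,\cdot\,)\in\mathcal F_{d-1}(W)$ are non-zero, and we conclude by induction.
\end{proof}

\begin{theorem}\label{main}
Let $q=2^h$ and $r=2^k$, and suppose that all prime divisors of $h$ exceed $2^{8r^5}$. Then every KM-arc of type $q/r$ in $\PG(2,q)$ is linear.
\end{theorem}
\begin{proof}
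Let $d$ be the largest number of binary ones in an exponent $j$ that occurs in one of the polynomials $f_a$ of Lemma \ref{relations}. This is the maximal degree of the $f_a$ as Boolean functions on $\F_2^h$. If $d\leq k$, then each $f_a$ is a word of weight $2^{h-k}$ in the Reed--Muller code of order $k$. Such words are the characteristic functions of affine subspaces \cite[Chapter 13]{ms}, so the arc is linear. Suppose therefore that $d\geq k+1$.

For $\sigma=(\sigma_1,\dots,\sigma_d)\in G^d$ with distinct entries, let $w_a(\sigma)$ be the coefficient of the monomial $x^{\sigma_1}\cdots x^{\sigma_d}$ in $f_a$. For all other $\sigma$ put $w_a(\sigma)=0$. Some function $w_a$ is non-zero, and by \eqref{rel},
\begin{equation}\label{twisted}
\sum_{a=0}^rw_a(\sigma)\prod_{i\in I}p_a^{\sigma_i}=0\qquad\text{for all }\sigma\in G^d\text{ and }I\subseteq\{1,\dots,d\}.
\end{equation}

We claim that $w_a\in\mathcal F_d(T_a)$. The $d$-th finite difference of $f_a$ is
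\[
\sum_{I\subseteq\{1,\dots,d\}}f_a\Bigl(\sum_{i\in I}x_i\Bigr)=\sum_{\sigma\in G^d}w_a(\sigma)x_1^{\sigma_1}\cdots x_d^{\sigma_d}.
\]
The right hand side shows that it is $\F_2$-multilinear. The left hand side shows that it takes values in $\F_2$, and that it vanishes as soon as some $x_i$ lies in $T_a^\perp$. So it is a sum of products $\T(\xi_1x_1)\cdots\T(\xi_dx_d)$ with $\xi_i\in T_a$. Comparing coefficients, $w_a(\sigma)$ is the corresponding sum of the products $\xi_1^{\sigma_1}\cdots\xi_d^{\sigma_d}$. This proves the claim.

For $0\leq j\leq r$, define $I_j\subseteq\{1,\dots,k+1\}$ by $j=\sum_{i\in I_j}2^{i-1}$, and put
\[
\Delta(\sigma)=\det\Bigl(\prod_{i\in I_j}p_a^{\sigma_i}\Bigr)_{0\leq j,a\leq r}.
\]
By \eqref{twisted}, $\Delta(\sigma)w_a(\sigma)=0$ for all $\sigma$ and $a$. If $\sigma_i$ is the map $x\mapsto x^{2^{i-1}}$ for each $i$, then $\Delta(\sigma)$ is the Vandermonde determinant $\det(p_a^j)$. So $\Delta$ is not the zero function. Expanding the determinant, we see that $\Delta\in\mathcal F_d(W)$, where $W$ is the $\F_2$-span of the products $\prod_{a\in A}p_a$ with $A\subseteq\{0,\dots,r\}$.

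Put $m=4r^4$ and $n=2^{r+1}$. Then $\dim W\leq n$, and $\dim T_a\leq m$ by Theorem \ref{elations}. Moreover,
\[
\binom{m+n}{m}\leq(n+1)^m\leq2^{4r^4(r+2)}\leq2^{8r^5}.
\]
Lemma \ref{domain} now gives $w_a=0$ for all $a$, a contradiction.
\end{proof}

\begin{remark}
For each $k$, Theorem \ref{main} applies to a set of exponents $h$ of positive density, which contains all large primes. The bound is very large, and we have not tried to optimise it. By Theorem \ref{descent}, the hypothesis is only needed for the degree of the subfield generated by the cross-ratios of the pencil.
\end{remark}

\section{The classification of KM-arcs of type \texorpdfstring{$q/4$}{q/4}}\label{sec:four}

In this section $q\geq16$. We use the following family.

\begin{theorem}[{\cite[Theorem 4.6]{dbv}}]\label{family}
Let $\alpha,\beta\in\F_q\setminus\{0,1\}$ with $\alpha\beta\neq1$, and put $\gamma=(\beta+1)/(\alpha\beta+1)$. There is an explicit KM-arc $\A_{\alpha,\beta,0,0}$ of type $q/4$ whose $q/4$-secants are $Z=0$, $Y=0$, $Y=Z$, $Y=\gamma Z$ and $Y=(\beta+1)Z$.
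\end{theorem}

Consider an arbitrary KM-arc of type $q/4$, given as a KM-system. By Corollary \ref{linearfour}, each $U_a$ has dimension $2$, and there is an $\F_2$-linear functional $\varepsilon_a$ on $U_a$ such that
\[
\ell\cdot v_a\in S_a\quad\Leftrightarrow\quad\T(\ell\cdot u)=\varepsilon_a(u)\text{ for all }u\in U_a.
\]
A \emph{relation} is a tuple $(u_0,\dots,u_4)$ with $u_a\in U_a$ and $\sum u_a=0$. Its \emph{sign} is $\sum\varepsilon_a(u_a)\in\F_2$. Any three indices $a,b,c$ support a relation of sign $1$. Indeed, otherwise $\varepsilon_a,\varepsilon_b,\varepsilon_c$ would extend to a functional $u\mapsto\T(\ell\cdot u)$ on $\F_q^2$, and this $\ell$ would violate \eqref{km}. Below, $\{a,b,c,d,e\}=\{0,\dots,4\}$, and $[a,b]=\det(v_a,v_b)$.

\begin{lemma}\label{five}
If the pencil is not a subline $\PG(1,4)$, then $\dim U=5$, and any three indices support exactly one non-zero relation.
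\end{lemma}
\begin{proof}
Let $\{u,u'\}$ be a basis of $U_a$. The Boolean function $\ell\mapsto f_a(\ell\cdot v_a)$ is quadratic, with polar form
\[
\Omega_a(\ell,\ell')=\T(\ell\cdot u)\T(\ell'\cdot u')+\T(\ell\cdot u')\T(\ell'\cdot u).
\]
By \eqref{km}, $\Omega_a+\Omega_b=\Omega_c+\Omega_d+\Omega_e$. As $U_a\cap U_b=0$, the left hand side has radical $(U_a+U_b)^\perp$. The radical of the right hand side contains $(U_c+U_d+U_e)^\perp$. Hence $U=U_c+U_d+U_e$ for any three indices. Since these indices support a non-zero relation, $\dim U$ is $4$ or $5$, and in the latter case the relation is unique.

Suppose that $\dim U=4$, so that $U=U_a+U_b$. If $v_c=\mu v_a+\nu v_b$, then $\mu T_c=T_a$ and $\nu T_c=T_b$, so $T_a=(\mu/\nu)T_b$. Comparing this with the same equation for $d$, we see that the cross-ratio of the points $a,b,c,d$ of the pencil stabilises $T_b$ under multiplication. As $|T_b|=4$, it is a cube root of unity. So the pencil is a subline $\PG(1,4)$, contrary to our assumption.
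\end{proof}

\begin{lemma}\label{groups}
If the pencil is not a subline $\PG(1,4)$, then there is a $\kappa\in\F_q^*$ such that, for all $a$,
\[
T_a=\kappa\cdot\{0,\ [b,c][d,e],\ [b,d][c,e],\ [b,e][c,d]\}.
\]
The non-zero relation supported on $a,b,c$ has component $\kappa[b,c][d,e]v_a$ in $U_a$.
\end{lemma}
\begin{proof}
The non-zero relation supported on $a,b,c$ has sign $1$. It has the form
\[
\lambda_{abc}\bigl([b,c]v_a+[a,c]v_b+[a,b]v_c\bigr)=0,
\]
where $\lambda_{abc}\neq0$ is symmetric in its indices. Put $x_a(bc)=\lambda_{abc}[b,c]\in T_a\setminus\{0\}$. If $x_a(bc)=x_a(bd)$, then the sum of the relations on $a,b,c$ and on $a,b,d$ is a non-zero relation of sign $0$ supported on $b,c,d$. This contradicts Lemma \ref{five}.

So $x_a$ is a proper colouring of the edges of the complete graph on $b,c,d,e$ with the three non-zero elements of $T_a$. In such a colouring disjoint edges have the same colour. Hence $x_a(bc)=x_a(de)$, that is,
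\[
\lambda_{abc}/[d,e]=\lambda_{ade}/[b,c].
\]
The function $\{d,e\}\mapsto\lambda_{abc}/[d,e]$ thus takes equal values on disjoint pairs. Disjointness of pairs in a set of size $5$ defines the Petersen graph, which is connected. So this function is a constant $\kappa$, and $x_a(bc)=\kappa[b,c][d,e]$.
\end{proof}

\begin{theorem}\label{classification}
Two KM-arcs of type $q/4$ in $\PG(2,q)$ are $\PGL$-equivalent if and only if their pencils are equivalent under $\PGL(2,q)$. Every set of five points of $\PG(1,q)$ occurs as a pencil, and every KM-arc of type $q/4$ is $\PGL$-equivalent to an arc $\A_{\alpha,\beta,0,0}$ of Theorem \ref{family}.
\end{theorem}
\begin{proof}
Equivalent arcs clearly have equivalent pencils. For the converse, we may assume that the two arcs are given by systems with the same vectors $v_a$.

Suppose first that the pencil is not a subline $\PG(1,4)$. The map $(x,v)\mapsto(\lambda x,v)$ replaces $T_a$ by $\lambda^{-1}T_a$, so we may assume that both systems have the same $\kappa$ in Lemma \ref{groups}. They then have the same spaces $U_a$ and the same ten non-zero relations supported on triples. Let $E$ be the quotient of $U_0\oplus\dots\oplus U_4$ by these ten relations. Every non-zero vector of $U_3$ or $U_4$ occurs in one of them together with two of the indices $0,1,2$, and there is one relation on $0,1,2$. So $\dim E\leq5$, and the natural map $E\to U$ is an isomorphism.

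Let $\varepsilon_a$ and $\varepsilon'_a$ be the functionals of the two systems. The ten relations have sign $1$ in both, so the functionals $\varepsilon_a+\varepsilon'_a$ combine to a functional on $E\cong U$. It has the form $u\mapsto\T(z\cdot u)$, and the elation $z$ maps one arc to the other.

Suppose next that the pencil is $\PG(1,4)$. By Theorem \ref{descent}, both arcs are lifts of ovals of $\PG(2,4)$ with nucleus $N$. After applying a map $(x,v)\mapsto(\lambda x,v)$, they are lifts by the same map $L$. The two ovals have five points, so they are conics, and some projectivity of $\PG(2,4)$ maps one to the other. It fixes $N$, so it has the form $(x,v)\mapsto(\lambda x+z\cdot v,Mv)$. Replacing $z$ by a vector $\tilde z\in\F_q^2$ with $L(\tilde z)=z$ gives a projectivity that maps one arc to the other.

Finally, every set of five points is equivalent to a set $\{\infty,0,1,\gamma,\delta\}$. Put $\beta=\delta+1$ and $\alpha=(\gamma+\delta)/(\beta\gamma)$. Then $\beta\notin\{0,1\}$, $\alpha\neq0$ and $\alpha\beta+1=\delta/\gamma\neq0$. Also $\alpha\neq1$, because $\delta(\gamma+1)\neq0$. So $\A_{\alpha,\beta,0,0}$ is defined, and it has the given pencil.
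\end{proof}

\begin{corollary}
Let $\A$ be a KM-arc of type $q/4$ whose pencil is not a subline $\PG(1,4)$. The stabiliser of $\A$ in $\PGL(3,q)$ has a normal subgroup of $q^2/32$ elations, and the quotient is the stabiliser of the pencil in $\PGL(2,q)$.
\end{corollary}
\begin{proof}
By the proof of Theorem \ref{classification}, two arcs with this pencil are related by a projectivity that fixes all lines through $N$. So the stabiliser of $\A$ maps onto the stabiliser of the pencil. An element $(x,v)\mapsto(\lambda x+z\cdot v,v)$ of the kernel satisfies $\lambda T_a=T_a$ for all $a$. If $\lambda\neq1$, then each $T_a$ is a multiple of $\F_4$. By Lemma \ref{groups}, all cross-ratios of the pencil then lie in $\F_4$, which is excluded. So the kernel is $U^\perp$, which has order $q^2/32$ by Lemma \ref{five}.
\end{proof}

\end{document}
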